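\documentclass[11pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Structural condition}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\Dt}{D_t}

\title{A Short Proof of Global Strong Solvability and Relaxation
for Two-Dimensional Compressible Flow with General Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
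\maketitle

\begin{abstract}
A short proof is given of the theorems of Fan, Jiang, Li, and L\"u on the
two-dimensional barotropic Navier--Stokes equations with general bulk
viscosity, large data, and vacuum. Global existence, uniqueness,
time-independent bounds, and all decay rates are recovered, both on the
torus and in the plane. The density bound follows from a mean value formula
for the effective viscous flux and one logarithmic Gronwall inequality. It
is uniform in the size of the torus, so the Cauchy problem is obtained as a
limit of periodic problems. Only linear growth of the viscosity primitive
is required.
\end{abstract}

\section{Introduction and main results}

We reprove the two main theorems of Fan, Jiang, Li, and L\"u~\cite{FJLL} on
large strong solutions with vacuum. One estimate, valid on tori of every
size, serves for the periodic problem and for the Cauchy problem.

On $\Omega=\TT=\R^2/\mathbb Z^2$ or $\Omega=\R^2$, the density $\rho$ and
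the velocity $u$ obey
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 (\rho u)_t+\diver(\rho u\otimes u)+\nabla P
   =\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u),\\
 \rho|_{t=0}=\rho_0,\qquad(\rho u)|_{t=0}=\rho_0u_0,
\end{cases}
\end{equation}
with $P=\rho^\gamma$, $\gamma>1$, and $\mu>0$. We abbreviate
\[
\begin{gathered}
 \dot f=\Dt f=f_t+u\cdot\nabla f,\qquad d=\diver u,\qquad
 \omega=\curl u=\partial_2u_1-\partial_1u_2,\\
 \nabla^\perp=(\partial_2,-\partial_1),\qquad
 \nu=2\mu+\lambda(\rho),\qquad G=\nu d-P.
\end{gathered}
\]
In terms of the effective viscous flux $G$, the momentum equation reads
\begin{equation}\label{eq:flux}
 \rho\dot u=\nabla G+\mu\nabla^\perp\omega .
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm, $f_D$ for the mean of $f$ over a
set $D$, and $\bar f$ for its mean over a torus. On $\R^2$ we put
$\bar P=0$.

\begin{assumption}[Bulk viscosity]\label{ass:lambda}
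The function $\lambda\in C^1([0,\infty))$ is nonnegative. There are
$C_\lambda,c_\lambda>0$ and $r_\lambda\ge2$ such that
\begin{equation}\label{eq:lambda}
 r|\lambda'(r)|\le C_\lambda\nu(r)\quad(r>0),\qquad
 \theta(r):=\int_1^r\frac{\nu(z)}z\,\mathrm dz\ge c_\lambda r
 \quad(r\ge r_\lambda).
\end{equation}
\end{assumption}
The paper \cite{FJLL} requires in addition that $\lambda\in C^2((0,\infty))$
and that $\theta(r)\ge c_\lambda r[\log(e+r)]^\kappa$ for $r\ge r_\lambda$,
with some $\kappa>1/2$. Its Theorems~1.1 and~1.2 are therefore contained in
the two theorems below.

For $\lambda=\rho^\beta$, the large-data theory began with Vaigant and
Kazhikhov~\cite{VK}, who treated $\beta>3$. Vacuum was admitted by Jiu, Wang,
and Xin~\cite{JWX}. Huang and Li~\cite{HL16,HL22} reached $\beta>4/3$ in both
domains, and Fan, Li, and Wang~\cite{FLW} proved uniform bounds and
exponential relaxation on the torus in that range. The theorems of
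\cite{FJLL} cover all $\beta>1$. Global existence for $\lambda=\rho$ was
then proved by Fan, Huang, and Lei~\cite{FHL} on the torus and by Li, Liang,
and Ye~\cite{LLY} in the plane.

Our density argument runs as follows. Let $R$ be the running maximum of
$\rho$. At each time, a mean value formula bounds $\|G\|_\infty$ by
$C\sqrt{R\log R}\,\|\sqrt\rho\,\dot u\|_2$, up to harmless terms. We use this
bound twice: for the growth of $\theta(R)$, and for all cubic terms in the
evolution of
\[
 B=\int(\mu\omega^2+\nu d^2-2Pd)\dd+\frac{R^{\gamma-1}}{\log R}.
\]
The last summand is chosen so that the pressure terms are absorbed by the
damping $R^\gamma$ at the point of maximal density. A linear combination of
$\theta(R)$ and $\log B$ then satisfies a logarithmic Gronwall inequality
whose coefficient is the energy dissipation.

\subsection{The periodic problem}

In both domains we use $M=\int\rho_0\dd$,
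$u_\infty=M^{-1}\int\rho_0u_0\dd$, and
\[
\begin{aligned}
 A_1^2&=\int\Bigl(\mu\omega^2+\frac{(G+\bar P)^2}\nu\Bigr)\dd,
 &A_2&=\|\sqrt\rho\,\dot u\|_2,\\
 A_3^2&=\int(\mu\omega^2+\nu d^2)\dd,
 &A_4&=\|\nabla\dot u\|_2,\qquad \sigma(t)=\min\{1,t\}.
\end{aligned}
\]

\begin{theorem}[Periodic solutions and exponential relaxation]\label{thm:torus}
Assume the structural condition~\ref{ass:lambda} and let $2<q<\infty$. Let
$0\le\rho_0\in W^{1,q}(\TT)$ and $u_0\in H^1(\TT)$, with $M=1$ and
$\|\rho_0\|_\infty+\|u_0\|_{H^1}\le C_0$. Then \eqref{eq:system} has exactly
one global solution such that, for all $T>0$ and $1<s<q/(q-1)$,
\begin{equation}\label{eq:class-torus}
\begin{aligned}
 &\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\quad
   \rho u,\sqrt\rho\,u\in C([0,T];L^2),\\
 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^s(0,T;W^{2,q}),\\
 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\quad
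   \sqrt\rho\,u_t\in L^2(0,T;L^2).
\end{aligned}
\end{equation}
This solution satisfies
\begin{equation}\label{eq:bound-torus}
 \sup_{t>0}\bigl(\|\rho\|_\infty+\|u\|_{H^1}^2+A_1^2+A_3^2+\sigma A_2^2\bigr)
 +\int_0^\infty(A_2^2+\sigma A_4^2)\dt\le C
\end{equation}
and, for $1\le p<\infty$,
\begin{equation}\label{eq:decay-torus}
 \|\rho(t)-1\|_p+\|u(t)-u_\infty\|_{W^{1,p}}\le C_pe^{-\eta_pt},\qquad t\ge1.
\end{equation}
Here $C$ is determined by $\mu,\gamma,C_0,C_\lambda,c_\lambda,r_\lambda$ and
a bound for $\lambda$ on $[0,2]$. The positive constants $C_p,\eta_p$ are
determined by these quantities and $p$.
\end{theorem}

\subsection{The Cauchy problem with far-field vacuum}

Fix $a\in(1,2)$ and $\eta_0>0$, and let
$\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$.

\begin{theorem}[Whole-space solutions and algebraic decay]\label{thm:plane}
Assume the structural condition~\ref{ass:lambda} and let $2<q<\infty$. Let
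$\rho_0\ge0$ and $u_0\in H^1_{\rm loc}(\R^2)$ satisfy
\[
 M>0,\qquad \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad
 \nabla u_0,\ \sqrt{\rho_0}\,u_0\in L^2 .
\]
Then \eqref{eq:system} has exactly one global solution such that, for all
$T>0$,
\begin{equation}\label{eq:class-plane}
\begin{aligned}
 &\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
   \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
 &\rho u,\ \sqrt\rho\,u\in C([0,T];L^2),\qquad
   \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t\in L^\infty(0,T;L^2),\\
 &\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad
   \sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
 &\sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t
   \in L^2(0,T;L^2).
\end{aligned}
\end{equation}
In particular $\nabla u\in L^1(0,T;L^\infty)$. The solution conserves mass
and momentum, and for each $\tau>0$,
\begin{gather}
 \sup_{t>0}\bigl(\|\rho\|_\infty+\|\nabla u\|_2^2+A_1^2+\sigma A_2^2\bigr)
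 +\int_0^\infty(A_2^2+A_3^2+\sigma A_4^2)\dt\le C,\label{eq:bound-plane}\\
 \int_0^\infty\|P\|_2^2\dt\le C,\qquad
 \int_\tau^\infty\|G\|_\infty^2\dt\le C_\tau.\label{eq:integrals-plane}
\end{gather}
For $t\ge1$,
\begin{equation}\label{eq:decay-plane}
\begin{aligned}
 \|\rho\|_p&\le C_pt^{-\frac1\gamma(1-\frac1p)}&&(1<p\le\infty),\\
 \|P\|_p&\le C_pt^{-1+\frac1{\gamma p}}&&(1\le p\le\infty),\\
 \|\nabla u\|_p&\le C_pt^{-1+\frac1{\gamma p}}&&(2\le p<\infty),\\
 \|\sqrt\rho\,(u-u_\infty)\|_2+tA_2&\le Ct^{-1+\frac1{2\gamma}}.
\end{aligned}
\end{equation}
Consequently
$\int\bigl(\frac12\rho|u-u_\infty|^2+\frac P{\gamma-1}\bigr)\dd
\le Ct^{-1+1/\gamma}$. Apart from their subscripts, the constants depend only
on $\mu,\gamma,\lambda,M,M^{-1}$ and
$\|\bar x^a\rho_0\|_1+\|\rho_0\|_\infty+\|\sqrt{\rho_0}\,u_0\|_2
+\|\nabla u_0\|_2$.
\end{theorem}

\begin{remark}[Comparison with earlier proofs]
The density bounds in \cite{FJLL,LLY} sum the costs of crossing successive
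density levels, and they first require time integrability of the pressure.
The finite-time bound in \cite{FHL} separates two ranges of $\gamma$ and,
for $\gamma>2$, two sets of times. None of these steps occurs below. We also
use neither Hardy--BMO duality nor the Coifman--Rochberg--Weiss theorem. The
Cauchy problem needs no density argument of its own, and no local theory
with vacuum.
\end{remark}

\begin{remark}[Ideas taken from earlier work]
Estimating $\|G\|_\infty$ with only a logarithmic loss is the central idea
of \cite{FJLL}. Differentiating the running maximum, and using decreasing
functions of it as weights, is done in \cite{FHL}. Bounding the pressure by
a small power of $R$, and adding a power below $R^{\gamma-1}$ to the energy,
is done in \cite{LLY}. The transported quantity in Lemma~\ref{lem:pressure}
goes back to \cite{VK}, the estimates for $\dot u$ to Hoff~\cite{Hoff}, and
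logarithmic energy estimates to \cite{Des,Per,HL16}. Other debts are recorded
where they occur. No result of these papers is assumed.
\end{remark}

Section~\ref{sec:density} contains the density bound.
Section~\ref{sec:construction} treats existence and uniqueness, and
Section~\ref{sec:decay} the decay rates. Constants $C,c>0$ vary between
lines. They do not depend on time, on the size of the torus, or on a lower
bound for the density, unless this is stated.

\section{Uniform density estimates on tori of arbitrary size}\label{sec:density}

Let $Q_s=[-s/2,s/2)^2$. For $L\ge1$ we identify
$\TT_L=\R^2/(L\mathbb Z)^2$ with $Q_L$, so that $|x|$ and $\bar x$ are
Lipschitz functions on $\TT_L$. In this section $\lambda$ satisfies the
structural condition and is smooth on $(0,\infty)$.

\subsection{Basic energy and weighted Poincar\'e inequalities}

\begin{proposition}[Uniform low-order estimates]\label{prop:apriori}
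Let $(\rho,u)$ be a smooth solution on $[0,S]\times\TT_L$ with $\rho>0$ and
\begin{equation}\label{eq:data}
 M+M^{-1}+\|\rho_0\|_\infty+\int\rho_0|x|\dd
 +\|\sqrt{\rho_0}\,u_0\|_2+\|\nabla u_0\|_2\le K_0 .
\end{equation}
Then
\begin{equation}\label{eq:apriori}
 \sup_{[0,S]}\bigl(\|\rho\|_\infty+A_3^2+\sigma A_2^2\bigr)
 +\int_0^S(A_2^2+A_3^2+\sigma A_4^2)\dt\le C,
\end{equation}
where $C$ depends only on $\mu,\gamma,K_0,C_\lambda,c_\lambda,r_\lambda$ and
a bound for $\lambda$ on $[0,2]$.
\end{proposition}

The proof occupies this section. Since $|u_\infty|\le C$, a Galilean
transformation lets us assume $\int\rho u\dd=0$. By \eqref{eq:flux}, also
$\int\rho\dot u\dd=0$. The energy
$\mathcal E=\int(\frac12\rho|u|^2+\frac P{\gamma-1})\dd$ and the moment
$W=\int\rho|x|\dd$ satisfy
\begin{equation}\label{eq:energy}
 \mathcal E'=-A_3^2\le-\mu\|\nabla u\|_2^2,\qquad
 |W'|\le\sqrt M\,\|\sqrt\rho\,u\|_2 .
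\end{equation}
Hence $\mathcal E+\int_0^SA_3^2\dt\le C$ and $W\le C(1+\min\{t,L\})$.

Let $b=\max\{1,C_\lambda\}$. Since $|(\log\nu)'|\le b/r$, we have
$\nu(z)\ge2^{-b}\nu(r)$ for $r/2\le z\le r$, so $\theta(r)\ge c\nu(r)$ for
$r\ge2$. Therefore
\begin{equation}\label{eq:coefficient}
 \nu(r)\le C(1+r)^b,\qquad r+\nu(r)\le C(1+\theta(r)_+).
\end{equation}

We use the Calder\'on--Zygmund estimates and the following inequalities of
Sobolev, Ladyzhenskaya, and Trudinger~\cite{Tru}. By scaling, their constants
are independent of $L\ge1$ and $s>0$:
\begin{gather}
 \|\nabla(-\Delta)^{-1}f\|_p\le C_p\|f\|_{2p/(p+2)}\quad(2<p<\infty),\qquad
 \|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\label{eq:sobolev}\\
 \|f-f_{Q_s}\|_{L^p(Q_s)}\le C\sqrt p\,s^{2/p}\|\nabla f\|_{L^2(Q_s)}
 \quad(2\le p<\infty).\label{eq:trudinger}
\end{gather}
Inverse Laplacians are taken with zero mean. By H\"older's inequality,
\begin{equation}\label{eq:potential}
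 \|\nabla(-\Delta)^{-1}(\rho v)\|_p
 \le C_p\|\rho\|_{p/2}^{1/2}\|\sqrt\rho\,v\|_2,\qquad 2<p<\infty.
\end{equation}
Write $\|v\|_{p,\rho}=(\int\rho|v|^p\dd)^{1/p}$ and
$v_\rho=M^{-1}\int\rho v\dd$. The next lemma takes the place of the weighted
Poincar\'e, Trudinger, and Hardy inequalities in \cite{FJLL,LL}.

\begin{lemma}[Weighted Poincar\'e inequalities]\label{lem:poincare}
On $\TT_L$ or $\R^2$, let $0\le\rho\le R$ have mass $M>0$ and moment
$W<\infty$. Let $v\in H^1_{\rm loc}$, $\nabla v\in L^2$, and $2\le p<\infty$.
Then
\begin{equation}\label{eq:poincare}
 \|v-v_\rho\|_{p,\rho}^2\le C\bigl(p+\log(2+RW^2)\bigr)\|\nabla v\|_2^2,
\end{equation}
where $C$ depends only on bounds for $M^{\pm1}$. If $\eta p>2$, then
\begin{equation}\label{eq:hardy}
 \|v\|_{p,\rho}+\|\bar x^{-\eta}v\|_p+\|\bar x^{-1}v\|_2
 \le C'\bigl(|v_{Q_1}|+\|\nabla v\|_2\bigr)
 \le C''\bigl(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2\bigr),
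\end{equation}
where $C',C''$ depend also on $p,\eta,\eta_0$ and on bounds for $R,W$.
\end{lemma}
\begin{proof}
Assume $\|\nabla v\|_2=1$, and read $L=\infty$ on $\R^2$. For $0<s\le L$, let
$D_j=Q_{\min\{2^js,L\}}$ and $w=v-v_{D_0}$. Inequality
\eqref{eq:trudinger} on $D_j$ with exponent $j+2$ gives
$|v_{D_j}-v_{D_0}|\le C\sqrt{j+2}$. With exponent $p$ it then gives
\begin{equation}\label{eq:squares}
 \|w\|_{L^p(D_j)}\le C\sqrt{p+j}\,(4^js^2)^{1/p}.
\end{equation}
On $D_j\setminus D_{j-1}$ we have $|x|\ge2^{j-2}s$. Since
$(p+j)^{p/2}\le p^{p/2}e^{j/2}$ and $\sqrt e<2$, summation yields
$\int(1+|x|/s)^{-3}|w|^p\dd\le s^2(C\sqrt p)^p$. Using this with exponent
$4p$ and H\"older's inequality, we get
\begin{equation}\label{eq:mass-norm}
 \int\rho|w|^p\dd\le(M+W/s)^{3/4}(Rs^2)^{1/4}(C\sqrt p)^p .
\end{equation}
Take $s=W/M$ and replace $p$ by $p+\log(2+RW^2)$. Since $\rho\dd$ is a finite
measure and $\|v-v_\rho\|_{p,\rho}\le2\|w\|_{p,\rho}$, this proves
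\eqref{eq:poincare}.

Now take $s=1$. The three norms on the left of \eqref{eq:hardy} are bounded
for the constant function $1$. They are bounded for $w$ by
\eqref{eq:mass-norm} and \eqref{eq:squares}; the last one leads to the series
$\sum(1+j)^{-1-2\eta_0}$. Finally,
$\sqrt M|v_{Q_1}|\le\|\sqrt\rho\,v\|_2+\|w\|_{2,\rho}$.
\end{proof}

\subsection{A subpolynomial pressure bound}

\begin{lemma}[Pressure bound]\label{lem:pressure}
If $R\ge e^2$ and $\rho\le R$ on $[0,T]\subset[0,S]$, then
$\|P\|_2^2\le Ce^{C\sqrt{\log R}}$ on $[0,T]$.
\end{lemma}
\begin{proof}
Put $k=2\gamma-1$, $\ell(t)=\log(R+\min\{t,L\})$, and $\ell_0=\log R$. Thus
$\|P\|_2^2=\|\rho\|_{k,\rho}^k$. By \eqref{eq:poincare},
\begin{equation}\label{eq:u-mass}
 \|u\|_{p,\rho}^2\le C(p+\ell)A_3^2,\qquad p\ge2.
\end{equation}
Define $\psi=(-\Delta)^{-1}\diver(\rho u)$ and
$F=u\cdot\nabla\psi-(-\Delta)^{-1}\partial_i\partial_j(\rho u_iu_j)$. The
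divergence of \eqref{eq:flux} gives $G-\bar G=F-\dot\psi$. Since
$\Dt\theta(\rho)=-\nu d=-G-P$,
\begin{equation}\label{eq:transport}
 \Dt(\theta(\rho)-\psi)+P=-\bar G-F\le\bar P+\sqrt{\bar\nu}\,A_3+|F|.
\end{equation}

\emph{The potentials.}
As in \cite{FJLLslip}, we use that $w=\rho u+\nabla\psi$ is divergence free
to write
\[
 \Delta F=\partial_j\bigl(w\cdot\nabla u_j+\partial_ju\cdot\nabla\psi
           -d\,\partial_j\psi\bigr),\qquad
 \bar F=-L^{-2}\int\psi d\dd .
\]
Here $\|\nabla\psi\|_{2\gamma}\le C\|\rho u\|_{2\gamma}$. So
\eqref{eq:sobolev}, and Poincar\'e's inequality for the mean, give
$\|F\|_{2\gamma}\le CA_3\|\rho u\|_{2\gamma}$. By H\"older's inequality in
$\rho\dd$, $R^{1/\ell}\le e$, and \eqref{eq:u-mass},
\[
 \|\rho u\|_{2\gamma}^{2\gamma}
 \le R^{k/\ell}\Bigl(\int\rho^{2\gamma}\dd\Bigr)^{1-1/\ell}
       \|u\|_{2\gamma\ell,\rho}^{2\gamma}
 \le C\bigl(1+\|\rho\|_{2\gamma}^{2\gamma}\bigr)(\ell A_3^2)^\gamma .
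\]
Next, $\|f\|_{k,\rho}\le\|\rho\|_{2\gamma}^{1/k}\|f\|_{2\gamma}$, with
equality for $f=\rho$. Together with \eqref{eq:potential} for $p=4\gamma$,
this gives
\begin{equation}\label{eq:F-psi}
 \|F\|_{k,\rho}\le C\sqrt\ell\,A_3^2(1+\|\rho\|_{k,\rho}),\qquad
 \|\psi^2\|_{k,\rho}\le C\|\sqrt\rho\,u\|_2^2\|\rho\|_{k,\rho}.
\end{equation}

\emph{Weighted dissipation.}
We claim that
\begin{equation}\label{eq:weighted-dissipation}
 \int_0^T\ell A_3^2\dt\le C\ell_0 .
\end{equation}
(For $L=1$ this is immediate from \eqref{eq:energy}.) Let
$1\le t\le\min\{L,T\}$, multiply \eqref{eq:transport} by $\rho$, and
integrate over $[0,t]\times\TT_L$. By \eqref{eq:coefficient} and
\eqref{eq:F-psi},
\[
 \int\rho\nu|d|\dd+\sqrt{\bar\nu}\,A_3\le CR^bA_3,\qquad
 \int\rho|\psi|\dd\le C\sqrt R,\qquad
 \int\rho|F|\dd\le CR\sqrt\ell\,A_3^2 .
\]
Since $\bar P\le CL^{-2}$, it follows that
$\int_0^t\!\int\rho P\le CR^{b+1}\sqrt t$. The energy is nonincreasing, so
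\eqref{eq:u-mass} and H\"older's inequality give, with
$\delta=(\gamma-1)/(2\gamma)$,
\[
 \mathcal E(t)\le\frac1t\int_0^t\mathcal E
 \le\frac{C\ell(t)}t+C\Bigl(\frac1t\int_0^t\!\!\int\rho P\Bigr)^{2\delta}
 \le CR^{b+1}t^{-\delta}.
\]
Integrating $\ell A_3^2=-\ell\mathcal E'$ by parts proves the claim:
\[
 \int_0^T\ell A_3^2\dt
 \le C\ell_0+C\int_0^\infty\frac{\min\{1,R^{b+1}t^{-\delta}\}}{R+t}\dt
 \le C\ell_0 .
\]

\emph{The moment.}
Let $K=1+(\gamma-1)\mathcal E(0)$, so that $K\ge1+\bar P$. Set
\[
 \varphi=\bigl(\theta(\rho)-\psi-\theta(K^{1/\gamma})-\ell_0\bigr)_+,\qquad
 y=\ell_0+\|\varphi\|_{k,\rho}.
\]
By \eqref{eq:coefficient}, $\rho+\nu\le C(\ell_0+\varphi+|\psi|)$. By
\eqref{eq:F-psi}, $\|\psi\|_{k,\rho}\le C\|\rho\|_{k,\rho}^{1/2}$. Absorbing
the square root, we obtain
\[
 \|\rho\|_{k,\rho}+\|\nu\|_{k,\rho}\le Cy,\qquad
 \bar\nu\le C+\int\rho\nu\dd\le Cy,\qquad y(0)\le C\ell_0 .
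\]
At a point where $\varphi>0$, either $P\ge K$ or $|\psi|\ge\ell_0$. There
\eqref{eq:transport} implies
\[
 \dot\varphi\le K-P+\bar\nu A_3^2+|F|
 \le K\ell_0^{-2}\psi^2+\bar\nu A_3^2+|F| .
\]
Multiply by $\rho\varphi^{k-1}$ and use \eqref{eq:F-psi},
\eqref{eq:u-mass}, and $\ell\ge\ell_0\ge2$. This gives
\[
 y'\le C\bigl(\ell\ell_0^{-2}+\sqrt\ell\bigr)A_3^2y
   \le C\ell_0^{-1/2}\ell A_3^2\,y .
\]
By \eqref{eq:weighted-dissipation}, $y\le C\ell_0e^{C\sqrt{\ell_0}}$. Since
$\|P\|_2^2\le Cy^k$, the lemma follows.
\end{proof}

\subsection{Acceleration and effective-flux estimates}

Set $E=A_3^2-2\int Pd\dd$ and $m=4b+2\gamma$. In the next two lemmas, $R$ is
any number with $R\ge\max\{1,\|\rho(t)\|_\infty\}$.

\begin{lemma}[Differential inequalities]\label{lem:differential}
We have
\begin{align}
 E'+2A_2^2&\le CA_3^2(\|G\|_\infty+R^\gamma),\label{eq:E-sharp}\\
 E'+A_2^2&\le CR^mA_3^2(1+A_3^2),\label{eq:E-crude}\\
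 (A_2^2)'+\mu A_4^2&\le CR^mA_3^2(1+A_2^2).\label{eq:hoff}
\end{align}
If $\rho\le R_*$ on $[0,T]$, then \eqref{eq:apriori} holds on $[0,T]$ with a
constant depending also on $R_*$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:flux} by $2\dot u$ and insert
\[
 \diver\dot u=\dot d+\partial_iu_j\partial_ju_i,\quad
 \curl\dot u=\dot\omega+\omega d,\quad
 \dot\nu=-\rho\lambda'd,\quad \dot P=-\gamma Pd .
\]
Since $(\int f\dd)'=\int(\dot f+fd)\dd$, the result is
\begin{equation}\label{eq:E-identity}
 E'+2A_2^2=\int\bigl[(\nu-\rho\lambda')d^3-\mu\omega^2d
   -2G\,\partial_iu_j\partial_ju_i+2(\gamma-1)Pd^2\bigr]\dd .
\end{equation}
Because $\nu|d|\le|G|+P$, the integrand is at most $C(|G|+P)|\nabla u|^2$.
This proves \eqref{eq:E-sharp}.

Write the momentum equation as $\rho\dot u_i=\partial_j\mathsf T_{ij}$, with
$\mathsf T_{ij}=\mu\partial_ju_i+((\mu+\lambda)d-P)\delta_{ij}$. Applying
$\partial_t+\diver(u\,\cdot)$ gives
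\[
 \rho\Dt\dot u_i=\partial_j\bigl(\Dt\mathsf T_{ij}+d\,\mathsf T_{ij}
                 -\mathsf T_{il}\partial_lu_j\bigr).
\]
The bracket differs from
$\mu\partial_j\dot u_i+(\mu+\lambda)(\diver\dot u)\delta_{ij}$ by at most
$CZ$, where $Z=(\nu|\nabla u|+P)|\nabla u|$. Multiplication by $2\dot u$
therefore yields
\begin{equation}\label{eq:hoff-Z}
 (A_2^2)'+\mu A_4^2\le C\|Z\|_2^2 .
\end{equation}
To estimate $Z$, first multiply \eqref{eq:flux} by $u$:
\begin{equation}\label{eq:test-u}
 A_3^2=\int Pd\dd-\int\rho u\cdot\dot u\dd .
\end{equation}
As $\|P\|_2^2\le CR^\gamma$, this gives $A_3^2\le C(R^\gamma+A_2)$. The
function $g=(|G|-R^\gamma)_+$ satisfies $g\le\nu|d|\le g+2R^\gamma$. Hence
$d^4\le C(g^4+R^{2\gamma}d^2)$ and
$\|g\|_2^2+\|\omega\|_2^2\le CR^bA_3^2$. By \eqref{eq:flux},
$\|\nabla g\|_2^2+\|\nabla\omega\|_2^2\le CRA_2^2$. The div--curl estimate
and \eqref{eq:sobolev} now give
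\[
 \|\nabla u\|_4^4\le CR^bA_3^2(RA_2^2+R^bA_3^2)+CR^{2\gamma}A_3^2,
 \qquad\text{so}\qquad \|Z\|_2^2\le CR^mA_3^2(1+A_2^2).
\]
This proves \eqref{eq:hoff}. The right side of \eqref{eq:E-identity} is at
most $CA_3\|Z\|_2$, and Young's inequality gives \eqref{eq:E-crude}.

If $\rho\le R_*$, then $E+C\asymp1+A_3^2$ for a suitable $C=C(R_*)$. Since
$A_3^2$ is integrable, Gronwall's inequality in \eqref{eq:E-crude} bounds
$\sup A_3^2+\int A_2^2\dt$. Applied to \eqref{eq:hoff} multiplied by
$\sigma$, it bounds the remaining terms of \eqref{eq:apriori}.
\end{proof}

\begin{lemma}[Pointwise flux bound]\label{lem:flux}
For $0<s\le r\le1/2$,
\begin{equation}\label{eq:flux-bound}
 \|G\|_\infty\le\max_x|G_{D(x,r)}|+C\sqrt{R\log(er/s)}\,A_2+CRsA_4,
\end{equation}
where $D(x,r)$ is the disc with center $x$ and radius $r$.
\end{lemma}
\begin{proof}
The field $\mathsf K(z)=\frac z{2\pi}(|z|^{-2}-r^{-2})_+$ is a gradient, and
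$\diver\mathsf K=\delta_0-(\pi r^2)^{-1}\mathbf1_{|z|<r}$. Thus, whenever
$\nabla g=f+\nabla^\perp g_1$,
\begin{equation}\label{eq:mean-value}
 g(x)=g_{D(x,r)}-\int\mathsf K(z)\cdot f(x+z)\,\mathrm dz .
\end{equation}
By \eqref{eq:flux}, it suffices to bound the integral of
$(\rho|\dot u|)(x+z)/|z|$ over $|z|<r$. We split it as in the inequality of
Brezis and Gallouet~\cite{BG}. By Cauchy--Schwarz, the annulus $s<|z|<r$
contributes at most $\sqrt{2\pi R\log(r/s)}\,A_2$.

On $D=D(x,s)$ we argue as in \cite[Lemma~3.1]{FJLL}. Let $m_D=\int_D\rho$ and
$v=\dot u_D$. Splitting at $|z|=\sqrt{m_D/R}$ shows that
$\int_D\rho/|z|\le C\sqrt{Rm_D}$. The Poincar\'e inequalities in $L^2(D)$ and
$L^4(D)$ give
\[
 \sqrt{m_D}\,|v|\le A_2+C\sqrt R\,sA_4,\qquad
 \int_D\frac{|\dot u-v|}{|z|}\le CsA_4 .
\]
So $D$ contributes at most $C\sqrt R\,A_2+CRsA_4$.
\end{proof}

\subsection{The density bound}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
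By Lemma~\ref{lem:differential}, only the density has to be bounded. For a
large constant $R_0\ge\max\{e^2,K_0,r_\lambda\}$, define
\[
\begin{gathered}
 R(t)=\max\Bigl\{R_0,\max_{[0,t]\times\TT_L}\rho\Bigr\},\qquad
 \Theta=\theta(R),\qquad \Lambda=R\log R,\\
 \Pi=\frac{R^\gamma}\Lambda,\qquad B=E+\Pi,\qquad
 h=\frac{A_4^2}{R^m(1+A_2^2)} .
\end{gathered}
\]
The function $R$ is Lipschitz and nondecreasing. If $R'(t)>0$, then
$R(t)=\rho(t,x)$ for some $x$. The density along the particle path through
$(t,x)$ touches $R$ from below at time $t$, so $R'(t)=\dot\rho(t,x)$. Since
$\Dt\theta(\rho)=-G-P$, it follows that
\begin{equation}\label{eq:record}
 \Theta'\le(\|G\|_\infty-R^\gamma)_+\qquad\text{for almost every }t.
\end{equation}

\emph{The flux at a fixed time.}
Choose $R_0$ so large that, for $R\ge R_0$, we have $\Theta\ge e$, the number
$\Pi$ is at least $2$ and increases with $R$, and
\begin{equation}\label{eq:pressure-small}
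 \int\frac{P^2}\nu\dd\le\frac\Pi4 .
\end{equation}
The last requirement can be met by Lemma~\ref{lem:pressure}, because
$\gamma>1$. Then
\begin{equation}\label{eq:B}
 1\le\tfrac12(A_3^2+\Pi)\le B\le\tfrac32(A_3^2+\Pi),\qquad
 \|G\|_2^2\le CR^bB .
\end{equation}
Apply Lemma~\ref{lem:flux} with
\[
 \zeta=\frac{\sqrt B}{A_2+B}\le1,\qquad r=\min\{\tfrac12,R^b\zeta\},\qquad
 s=R^{-m}\zeta .
\]
Then $\log(er/s)\le C\log R$ and $RsA_4\le\sqrt{Bh}$. If $r=R^b\zeta$, the
mean in \eqref{eq:flux-bound} is at most $\|G\|_2/r\le C(A_2+B)$. If $r=1/2$,
it is at most $C\|P\|_1+C\sqrt\Theta\,A_3$, because $\nu\le C\Theta$. In both
cases,
\begin{equation}\label{eq:key}
 \|G\|_\infty\le C_*\bigl(\sqrt\Lambda\,A_2+\Pi+\Theta A_3^2+h\bigr),
\end{equation}
with $C_*$ independent of $R_0$. We now fix $R_0$ so that also
$\Lambda\ge2C_*$.

\emph{An initial interval.}
While $t\le1$ and $R\le2R_0$, the bound \eqref{eq:apriori} holds by
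Lemma~\ref{lem:differential}. Lemma~\ref{lem:flux} with $r=s=\sqrt t/2$ gives
$\|G\|_\infty\le C(t^{-1/2}+A_2+\sqrt t\,A_4)$. By \eqref{eq:record},
$\Theta\le\theta(R_0)+C\sqrt t$. Since
$\theta(2R_0)-\theta(R_0)\ge2\mu\log2$, there is a fixed $\tau_0>0$ such that
$R\le2R_0$ up to time $\min\{\tau_0,S\}$. We may assume $S>\tau_0$. Then $R$,
$B$, and $A_2$ are bounded by $C$ at time $\tau_0$.

\emph{The Gronwall inequality.}
Since $R^{-m}$ is nonincreasing, \eqref{eq:hoff} implies
$(R^{-m}\log(1+A_2^2))'+\mu h\le CA_3^2$. Hence
\begin{equation}\label{eq:h}
 \int_{\tau_0}^Sh\dt\le C .
\end{equation}
Insert \eqref{eq:key} in \eqref{eq:E-sharp} and divide by $B$. By
\eqref{eq:B}, $A_3^2/B\le2$ and $R^\gamma/B\le2\Lambda$, and therefore
$CA_3^2\sqrt\Lambda\,A_2/B\le A_2^2/B+C\Lambda A_3^2$. We obtain
\begin{equation}\label{eq:first}
 (\log B)'+\frac{A_2^2}B\le C(\Lambda+\Theta)A_3^2+Ch+2(\log\Pi)' .
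\end{equation}
Next insert \eqref{eq:key} in \eqref{eq:record}. We have
$C_*\Pi\le R^\gamma/2$ and
\[
 C_*\sqrt\Lambda\,A_2\le\frac{\Lambda B}3+C_*^2\frac{A_2^2}B
 \le\frac{R^\gamma}2+\frac{\Lambda A_3^2}2+C_*^2\frac{A_2^2}B .
\]
The terms $R^\gamma$ cancel, and so
\begin{equation}\label{eq:second}
 \Theta'\le C_*^2\frac{A_2^2}B+C(\Lambda+\Theta)A_3^2+Ch .
\end{equation}
Add $C_*^2$ times \eqref{eq:first} to \eqref{eq:second} and integrate from
$\tau_0$. Since $R\le C\Theta$, we have $\Lambda\le C\Theta\log\Theta$ and
$2C_*^2\log\Pi\le\Theta/2+C$. Using $B\ge1$ and \eqref{eq:h}, we arrive at
\[
 \Theta(t)\le C+C\int_{\tau_0}^tA_3^2\,\Theta\log\Theta\,\mathrm dt' .
\]
If $Y$ denotes the right side, then $(\log\log Y)'\le CA_3^2$. By
\eqref{eq:energy}, $Y\le C$, and hence $R\le C$.
\end{proof}

\begin{remark}[Power laws]
Lemma~\ref{lem:pressure} was used only for \eqref{eq:pressure-small}. If
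$\lambda(r)/(r\log r)\to\infty$, as for $\lambda=r^\beta$ with $\beta>1$,
that inequality follows from
$\int P^2/\nu\dd\le C\max_{r\le R}r^\gamma/\nu(r)$. For such laws the density
bound needs neither Lemma~\ref{lem:poincare} nor Lemma~\ref{lem:pressure}.
\end{remark}

\section{Construction and uniqueness of global strong solutions}
\label{sec:construction}

Once the density is bounded, we follow the usual scheme of
\cite{HL16,HL22,FJLL}, keeping the constants independent of $L$. On the unit
torus the weight $\bar x$ is comparable to one, and any $a,\eta_0$ may be
used.

\subsection{Finite-time strong estimates}

We work in the original frame, where \eqref{eq:energy} still holds. Thus
\eqref{eq:hardy} is available on $[0,T]$ with a constant $C_T$. In this
section $C_T$ may also depend on $q,s,a,\eta_0$, on
$\|\bar x^a\rho_0\|_{L^1\cap H^1\cap W^{1,q}}$, and on a bound for $\lambda'$
on the density range. By \eqref{eq:flux} and \eqref{eq:apriori},
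$\|G\|_{H^1}+\|\omega\|_{H^1}\le C(1+A_2)$. Hence
\begin{equation}\label{eq:grad-p}
 \|\nabla u\|_p\le C_p(\|G\|_p+\|\omega\|_p+\|P\|_p)\le C_p(1+A_2),
 \qquad2\le p<\infty .
\end{equation}

\begin{lemma}[Strong estimates]\label{lem:strong}
In Proposition~\ref{prop:apriori}, let $S\le T$, $1<s<q/(q-1)$, and
$f=1+\|\rho\dot u\|_q$. Then $\int_0^S(f^s+tf^2)\dt\le C_T$, and on $[0,S]$,
\begin{equation}\label{eq:strong}
\begin{gathered}
 \|\bar x^a\rho\|_{L^1\cap L^\infty}+\|\bar x^a\nabla\rho\|_{L^2\cap L^q}
   +\|\rho_t\|_2+\|\bar x^{-1}u\|_2\le C_T,\\
 \|\nabla u\|_{H^1}+\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2\le C_T(1+A_2),\\
 \|\nabla u\|_{W^{1,q}}\le C_Tf,\qquad
 \|\bar x^{-1}u_t\|_2\le C_T(1+A_2+A_4).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Choose $2-2/s<\alpha<2/q$. Interpolation between $L^2$ and a finite $L^p$,
together with \eqref{eq:hardy}, gives
$\|\rho\dot u\|_q\le C_TA_2^\alpha(A_2+A_4)^{1-\alpha}$. By
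\eqref{eq:apriori}, $t^{(1-\alpha)/2}f$ is bounded in $L^2(0,S)$. Both
integral bounds follow, since $(1-\alpha)/2+1/2<1/s$.

By \eqref{eq:flux},
$\|\nabla G\|_p+\|\nabla\omega\|_p\le C_p\|\rho\dot u\|_p$. Sobolev embedding
then gives $\|d\|_\infty+\|\omega\|_\infty\le C_Tf$. Moreover,
\begin{equation}\label{eq:grad-d}
 \nu\nabla d=\nabla G+(\gamma\rho^{\gamma-1}-\lambda'd)\nabla\rho .
\end{equation}
The div--curl estimate and the differentiated continuity equation yield
\begin{equation}\label{eq:grad-rho}
 \|\nabla^2u\|_q\le C_Tf(1+\|\nabla\rho\|_q),\qquad
 |\Dt\nabla\rho|\le C_T(1+|\nabla u|)|\nabla\rho|+C\rho|\nabla G| .
\end{equation}
We need the inequality of Beale, Kato, and Majda~\cite{BKM} uniformly in $L$.
Note that $\nabla u_1=(d,\omega)-\nabla^\perp u_2$ and
$\nabla u_2=(-\omega,d)+\nabla^\perp u_1$. Apply \eqref{eq:mean-value} to
$g=\partial_ju_i$ with $r=1/2$. Integrate by parts for $|z|>\varepsilon$ and
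use H\"older's inequality for $|z|<\varepsilon$. For $0<\varepsilon\le1/2$,
this gives
\[
 \|\nabla u\|_\infty\le C\|\nabla u\|_2
 +C(\|d\|_\infty+\|\omega\|_\infty)\log(1/\varepsilon)
 +C_q\varepsilon^{1-2/q}\|\nabla^2u\|_q .
\]
Let $y=e+\|\nabla\rho\|_q$ and $\varepsilon^{1-2/q}=1/y$. Then
$\|\nabla u\|_\infty\le C_Tf\log y$, and \eqref{eq:grad-rho} gives
$y'\le C_Tfy\log y$. Thus $y\le C_T$ and
$\|\nabla u\|_\infty+\|\nabla u\|_{W^{1,q}}\le C_Tf$.

By \eqref{eq:hardy}, $\|\bar x^{-1}u\|_2\le C_T$ and $|u|\le C_T(1+|x|)f$.
Hence $|\Dt\log\bar x|\le C_Tf$, and
\[
 |\Dt(\bar x^a\rho)|\le C_Tf\bar x^a\rho,\qquad
 |\Dt(\bar x^a\nabla\rho)|\le C_Tf\bar x^a|\nabla\rho|
      +C\bar x^a\rho|\nabla G| .
\]
As $\nabla G$ is bounded in $L^1(0,S;L^2\cap L^q)$, Gronwall's inequality
gives the weighted density bounds. Let $p=2q/(q-2)$. Then
$\|d\nabla\rho\|_2\le C_T\|d\|_p$, so \eqref{eq:grad-d} and
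\eqref{eq:grad-p} give the bound for $\|\nabla u\|_{H^1}$. Finally,
\eqref{eq:hardy} implies
\[
\begin{gathered}
 \|(1+|u|^2)\nabla\rho\|_2
   \le C_T+\|\bar x^{-1/2}u\|_{2p}^2\|\bar x\nabla\rho\|_q\le C_T,\\
 \|(\sqrt\rho+\bar x^{-1})|u||\nabla u|\|_2\le C_T\|\nabla u\|_4
   \le C_T(1+A_2).
\end{gathered}
\]
With $\rho_t=-u\cdot\nabla\rho-\rho d$, $u_t=\dot u-u\cdot\nabla u$, and
\eqref{eq:hardy} for $\dot u$, these bound all the time derivatives.
\end{proof}

\subsection{Construction in both domains}

\begin{lemma}[Global smooth solutions]\label{lem:smooth}
Let $\lambda$ be as in Section~\ref{sec:density}. For smooth data on $\TT_L$
with $\rho_0>0$, there is a global smooth solution with $\rho>0$.
\end{lemma}
\begin{proof}
We use the classical local theorem for symmetric hyperbolic--parabolic
systems \cite{VH,Kaw}, whose energy proof is the same on a torus as in the
whole space. For $n\ge4$, it states that $H^n$ data with positive density
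have a unique solution with $\rho>0$, $\rho,u\in C([0,T_0];H^n)$, and
$u\in L^2(0,T_0;H^{n+1})$. The time $T_0$ depends on the data only through
their $H^n$ norm and $\min\rho_0$.

Let $X=\|\rho\|_{H^n}^2+\|u\|_{H^n}^2$. In this proof, constants may depend
on $L$, $n$, $\lambda$, and bounds for $\rho$, $1/\rho$, and
$\|\nabla\rho\|_4$. Divide the momentum equation by $\rho$. It then says that
\[
 \dot u-\diver(\mu\rho^{-1}\nabla u)-\nabla\bigl((\mu+\lambda)\rho^{-1}d\bigr)
\]
is a sum of terms $\partial_i\phi(\rho)$ and
$\partial_i\phi(\rho)\,\partial_ju_l$ with smooth functions $\phi$. Perform
the $H^n$ energy estimate on this equation and on the continuity equation.
In the former, move one derivative of each differentiated source to the test
function. Convection of $u$ contributes at most $C\|\nabla u\|_\infty X$.
The other commutators and nonlinear sources are products
$\partial^\alpha\nabla\phi(\rho)\,\partial^{\alpha'}\nabla u$ with
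$|\alpha|+|\alpha'|\le n-1$. By Gagliardo--Nirenberg, their $L^2$ norms are
at most
\[
 C\bigl(\|\nabla\rho\|_4\|\nabla u\|_{W^{n-1,4}}
        +\|\nabla u\|_\infty\|\rho\|_{H^n}\bigr)
 \le\varepsilon\|\nabla u\|_{H^n}
   +C_\varepsilon(1+\|\nabla u\|_\infty)\sqrt X .
\]
After absorption by the viscous term, $X'\le C(1+\|\nabla u\|_\infty^2)X$.

The maximal lifespan $T^*$ is therefore independent of $n$, and the solution
is smooth. Suppose $T^*<\infty$. Proposition~\ref{prop:apriori} and
Lemma~\ref{lem:strong} with $q=4$ bound $\rho$ and $\|\nabla\rho\|_4$, and
give $\|\nabla u\|_\infty\in L^2(T^*/2,T^*)$. The continuity equation then
bounds $1/\rho$. So $X$ stays bounded, which contradicts maximality.
\end{proof}

\begin{proof}[Existence in Theorems~\ref{thm:torus} and~\ref{thm:plane}]
\emph{Approximation.}
Let $j\ge0$ be a mollifier supported in $(-1,1)$, and put
$\lambda_n(r)=\int j(z)\lambda(re^{z/n})\,\mathrm dz$. These functions are
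smooth on $(0,\infty)$ and converge to $\lambda$ in
$C^1_{\rm loc}([0,\infty))$. They satisfy \eqref{eq:lambda} with
$C_\lambda$, $e^{-b}c_\lambda$, and $r_\lambda$.

In the periodic problem we take $L=1$. In the Cauchy problem we take $L=n$
and a smooth cutoff $0\le\chi\le1$, supported inside $Q_1$ and equal to one
on $Q_{1/2}$. With $c_n=(u_0)_{Q_n}$, we first replace the data by
\[
 \chi(2x/n)\rho_0,\qquad c_n+\chi(x/n)(u_0-c_n).
\]
These are functions on $\TT_n$. The new velocity equals $u_0$ on the support
of the new density. By Poincar\'e's inequality, its gradient is bounded in
$L^2$ by $C\|\nabla u_0\|_2$.

In both problems we then mollify, add a positive constant to the density, and
restore the mass. We do so with an error below $1/n$ in the $H^1$ norm of the
velocity and in all data norms of \eqref{eq:data} and Lemma~\ref{lem:strong}.
Lemma~\ref{lem:smooth} provides global solutions $(\rho_n,u_n)$. For large
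$n$ they satisfy \eqref{eq:apriori} and Lemma~\ref{lem:strong} uniformly.

\emph{The limit.}
By the Arzel\`a--Ascoli theorem, a subsequence satisfies, for all
$0<\tau<T$,
\[
 \rho_n\to\rho\ \text{ in }C([0,T];L^\infty_{\rm loc}),\qquad
 u_n\to u\ \text{ in }C([\tau,T];H^1_{\rm loc}\cap L^\infty_{\rm loc}).
\]
Also $\rho_nu_n\rightharpoonup\rho u$ in $H^1(0,T;L^2_{\rm loc})$ and
$\dot u_n\rightharpoonup\dot u$ in $L^2(\tau,T;H^1_{\rm loc})$. So the limit
solves \eqref{eq:system} and attains the initial data. The space--time bounds
implied by \eqref{eq:apriori} and Lemma~\ref{lem:strong} pass to the limit by
lower semicontinuity. The bounds on $A_2$ hold at every $t>0$ if
$\sqrt\rho\,\dot u$ is defined through \eqref{eq:flux} on $\{\rho>0\}$ and as
zero elsewhere. Since $A_1^2\le C(A_3^2+\|P\|_2^2)$, we obtain
\eqref{eq:bound-plane}. On the unit torus, \eqref{eq:hardy} is uniform in
time, and we obtain \eqref{eq:bound-torus}.

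For the approximations and for the limit, Cauchy--Schwarz gives
\begin{equation}\label{eq:tail}
 \int_{|x|>N}\rho(1+|v|^2)\dd\le C_TN^{-1/2}(1+\|v\|_{4,\rho}^2),
\end{equation}
and $\|u\|_{4,\rho}\le C_T$. Hence mass and momentum are conserved, and
$\rho\in C([0,T];L^1\cap L^\infty)$. We have $\rho u\in H^1(0,T;L^2)$ and
$|\sqrt\rho\,u-\rho u/\sqrt{\rho+\varepsilon}|\le\sqrt\varepsilon\,|u|$. So
$\sqrt\rho\,u$ is continuous in $L^2_{\rm loc}$, and in $L^2$ by
\eqref{eq:tail}. Since $\nabla u\in L^1(0,T;L^\infty)$ and
$\Dt\nabla\rho\in L^1(0,T;L^2\cap L^q)$, integration along the flow gives
$\nabla\rho\in C([0,T];L^2\cap L^q)$.

It remains to prove $\sqrt t\,\nabla u_t\in L^2(0,T;L^2)$. Morrey's
inequality and \eqref{eq:grad-p} give $|u|\le C_T(1+|x|^{1/2})(1+A_2)$. By
\eqref{eq:flux} and \eqref{eq:grad-d}, $\nabla^2u$ is obtained from
$\rho\dot u$ and $(1+|d|)\nabla\rho$ by Riesz transforms and multiplication
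by bounded functions. The Riesz transforms are bounded on
$L^2(\R^2;|x|\dd)$ by Stein's theorem~\cite{Stein}; on $\TT$ no weight is
needed. Therefore
\[
 \|(1+|x|^{1/2})\nabla^2u\|_2
 \le C_T\|\bar x^{1/2}\rho\dot u\|_2+C_T\|\bar x(1+|d|)\nabla\rho\|_2
 \le C_T(1+A_2).
\]
It follows that $\|\nabla u_t\|_2\le A_4+C_T(1+A_2)^2$, which suffices by
\eqref{eq:apriori}. This proves \eqref{eq:class-torus} and
\eqref{eq:class-plane}.
\end{proof}

\subsection{Uniqueness in both domains}

\begin{proof}[Uniqueness in Theorems~\ref{thm:torus} and~\ref{thm:plane}]
We use the energy method of \cite{Ger,LL,FJLL}. Let
$(\tilde\rho,\tilde u)$ be the solution just constructed, and let $(\rho,u)$
be any solution in the same class with the same data. The latter has bounded
density, constant mass, and bounded moment $W$ on $[0,T]$. So
\eqref{eq:hardy} and \eqref{eq:tail} apply to it. Fix $1<r<a$ and set
\[
 H=\rho-\tilde\rho,\qquad U=u-\tilde u,\qquad
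 [U]=\|\sqrt\rho\,U\|_2+\|\nabla U\|_2 .
\]
By \eqref{eq:hardy}, $[U]$ and $\|U\|_{4,\rho}$ are bounded. As $t\to0$, we
have $\rho U=(\rho u-\tilde\rho\tilde u)-H\tilde u\to0$ in $L^2_{\rm loc}$.
With \eqref{eq:tail}, this gives $\|\sqrt\rho\,U\|_2\to0$.

The density difference solves
$\Dt H+Hd=-\tilde\rho\diver U-U\cdot\nabla\tilde\rho$. Here
$|d|+|\Dt\log\bar x|\le C_T(1+\|\nabla u\|_\infty)\in L^1(0,T)$. For large
$p$,
\[
 \|\bar x^rU\cdot\nabla\tilde\rho\|_2
 \le\|\bar x^{r-a}U\|_p\|\bar x^a\nabla\tilde\rho\|_{2p/(p-2)}\le C_T[U].
\]
Integration along the flow of $u$ yields
\begin{equation}\label{eq:H}
 \|\bar x^rH(t)\|_2^2\le C_T\Bigl(\int_0^t[U]\Bigr)^2\le C_Tt\int_0^t[U]^2 .
\end{equation}
With $w=\tilde u_t+\tilde u\cdot\nabla\tilde u$, the velocity difference
solves
\[
\begin{aligned}
 &\rho\Dt U+\rho U\cdot\nabla\tilde u+Hw\\
 &\qquad=\mu\Delta U+\nabla\bigl[(\mu+\lambda(\rho))\diver U
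   +(\lambda(\rho)-\lambda(\tilde\rho))\diver\tilde u
   -\rho^\gamma+\tilde\rho^\gamma\bigr].
\end{aligned}
\]
Let $g=1+\|\nabla\tilde u\|_\infty+\|\sqrt{\tilde\rho}\,w\|_2
+\|\nabla w\|_2$, so that $tg^2\in L^1(0,T)$. By \eqref{eq:hardy},
\[
 \int|H||w||U|\dd\le\|\bar x^rH\|_2\|\bar x^{-r/2}w\|_4\|\bar x^{-r/2}U\|_4
 \le C_Tg\|\bar x^rH\|_2[U].
\]
We test the equation by $U$. This is legitimate on $\R^2$ because the left
side times $|U|$ is integrable and the right side is the divergence of an
$L^2$ field. Indeed, one tests by a bounded truncation of $U$ times cutoffs
$\chi_k\uparrow1$ with $\|\nabla\chi_k\|_2\to0$, and removes first the cutoff
and then the truncation. Since $\lambda$ and $P$ are Lipschitz on the density
range, we get
\[
 \tfrac12\bigl(\|\sqrt\rho\,U\|_2^2\bigr)'+\mu\|\nabla U\|_2^2
 \le\|\nabla\tilde u\|_\infty\|\sqrt\rho\,U\|_2^2+C_Tg\|\bar x^rH\|_2[U].
\]
By \eqref{eq:H} and Young's inequality,
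$Y=\|\sqrt\rho\,U\|_2^2+\frac\mu2\int_0^t[U]^2$ satisfies
$Y'\le C_T(1+\|\nabla\tilde u\|_\infty+tg^2)Y$. As $Y(0+)=0$, we find $Y=0$.
Then $U=0$ by \eqref{eq:hardy}, and $H=0$ by \eqref{eq:H}.
\end{proof}

\section{Large-time behavior}\label{sec:decay}

We prove the remaining assertions for the smooth approximations, each in its
zero-momentum frame. Their mean velocities converge to $u_\infty$, so the
estimates pass to the limit by lower semicontinuity. By
Proposition~\ref{prop:apriori}, $\rho$, $\nu$, and $A_3$ are bounded, and so
is $A_2$ for $t\ge1$.

\subsection{Exponential relaxation on the torus}

\begin{proof}[Proof of \eqref{eq:decay-torus}]
Here $L=M=1$. Since $\int(\rho-1)\dd=0$ and the density is bounded,
\[
 \mathcal E_1:=\mathcal E-\frac1{\gamma-1}
 \asymp\|\sqrt\rho\,u\|_2^2+\|\rho-1\|_2^2 .
\]
Poincar\'e's inequality and \eqref{eq:flux} give $\|G-\bar G\|_2\le CA_2$.
Therefore
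\[
 \|\rho-1\|_2^2\le\int(P-1)(\rho-1)\dd=\int(\nu d-G+\bar G)(\rho-1)\dd
 \le C(A_2+A_3)\|\rho-1\|_2 .
\]
Lemma~\ref{lem:poincare} gives $\|u\|_{H^1}\le CA_3$, so
$\mathcal E_1\le C(A_2^2+A_3^2)$. Also
$|E-A_3^2|=2|\int(P-1)d\dd|\le A_3^2/2+C\mathcal E_1$. For $t\ge1$, the right
sides of \eqref{eq:E-crude} and \eqref{eq:hoff} are at most $CA_3^2$. Thus,
for a large constant $K$, the function $V=K\mathcal E_1+E+A_2^2$ satisfies
\[
 V\asymp A_2^2+A_3^2,\qquad V'\le-A_2^2-A_3^2\le-cV .
\]
Hence $\|\rho-1\|_2+\|u\|_{H^1}$ decays exponentially. By
\eqref{eq:grad-p}, $\|\rho\|_\infty+\|u\|_{W^{1,p}}\le C_p$ for $t\ge1$ and
every finite $p$. Interpolation gives \eqref{eq:decay-torus}.
\end{proof}

\subsection{Algebraic decay in the whole space}

The following comparison is abstracted from the pressure decay argument of
\cite{FJLL}. We apply it twice.

\begin{lemma}[A Riccati inequality]\label{lem:riccati}
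Let $z,g\ge0$ and $\alpha>0$ satisfy $z'\le-\alpha z^2+g$ on $I=[t/2,t]$.
Then $z(t)\le\max\{2\int_Ig,\ 4/\int_I\alpha\}$.
\end{lemma}
\begin{proof}
The function $y(s)=z(s)+\int_s^tg$ satisfies $y'\le-\alpha z^2$, so
$y\ge z(t)$. If $z(t)>2\int_Ig$, then $z\ge y/2$ on $I$. Hence
$(1/y)'\ge\alpha/4$, and we integrate.
\end{proof}

\begin{proof}[Proof of \eqref{eq:integrals-plane} and \eqref{eq:decay-plane}]
Since $L\to\infty$ in the construction, it is enough to work on $\TT_L$ for
$t\le L$. Constants may now depend on local bounds for $\lambda'$.

\emph{The time integrals.}
We have $L^2\bar G=\int((\lambda(\rho)-\lambda(0))d-P)\dd$ and
$|\lambda(\rho)-\lambda(0)|\le C\rho$. Thus $|\bar G|\le CL^{-2}$. By
\eqref{eq:flux} and \eqref{eq:potential}, for $2<p<\infty$,
\begin{equation}\label{eq:G-p}
 \|G-\bar G\|_p+\|\omega\|_p\le C_p\|\rho\|_{p/2}^{1/2}A_2,\qquad
 \|G\|_p+\|\omega\|_p\le C_p(A_2+L^{-1}).
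\end{equation}
Lemma~\ref{lem:flux} with $r=s=1/2$ then gives
\begin{equation}\label{eq:G-infty}
 \|G\|_\infty\le C(A_2+A_4+L^{-1}).
\end{equation}
Interpolation with the mass gives
$\int\rho^p\dd\le C\|P\|_2^{2(p-1)/(2\gamma-1)}$ for $1\le p\le2\gamma$. In
particular, $\|P\|_{4/3}\|\rho\|_2^{1/2}\le C\|P\|_2$. Multiply
$P=\nu d-(G-\bar G)-\bar G$ by $P$ and use \eqref{eq:G-p} with $p=4$. We
obtain
\begin{equation}\label{eq:P-two}
 \|P\|_2^2\le C(A_2^2+A_3^2+L^{-2}).
\end{equation}
Integrating \eqref{eq:P-two} and the square of \eqref{eq:G-infty} up to time
$L$ proves \eqref{eq:integrals-plane}.

\emph{The density.}
By \eqref{eq:hoff-Z}, \eqref{eq:grad-p}, and \eqref{eq:G-p},
\begin{equation}\label{eq:hoff-decay}
 (A_2^2)'+\mu A_4^2\le C(A_2^4+\|P\|_4^4+L^{-4}).
\end{equation}
As in \cite{LX,FJLL}, we combine this with
\[
 (\|P\|_3^3)'=-(3\gamma-1)\int\frac{P^3(P+G)}\nu\dd
 \le-c\|P\|_4^4+C(A_2^4+L^{-4}).
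\]
For a large constant $K$, the function $V=A_2^2+K\|P\|_3^3$ satisfies
\begin{equation}\label{eq:V}
 V'+c(A_4^2+\|P\|_4^4)\le CA_2^2V+CL^{-4}.
\end{equation}
Let $\mathcal F=A_3^2+\|P\|_2^2$, so that $\int_0^L\mathcal F\dt\le C$.
Multiplying \eqref{eq:flux} by $\dot u$ gives
$A_2^2\le C\sqrt{\mathcal F}A_4$, and
$\|P\|_3^3\le\sqrt{\mathcal F}\|P\|_4^2$. So the dissipation in \eqref{eq:V}
is at least $cV^2/\mathcal F$. Apply Lemma~\ref{lem:riccati} to
$z=V\exp(-C\int_0^tA_2^2)$, with $\alpha=c/\mathcal F$ and $g=CL^{-4}$. By
Cauchy--Schwarz, $\int_{t/2}^t\alpha\ge ct^2$. Hence $V\le Ct^{-2}$ for
$0<t\le L$. With \eqref{eq:V} and \eqref{eq:G-infty}, it follows that
\[
 A_2(t)\le\frac Ct,\qquad\int_{t/2}^tA_4^2\le\frac C{t^2},\qquad
 \int_{t/2}^t\|G\|_\infty^2\le\frac Ct,\qquad1\le t\le L .
\]
Along particle paths,
$\dot P=-\gamma P(P+G)/\nu\le-cP^2+C\|G\|_\infty^2$. Lemma~\ref{lem:riccati}
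gives $\|P\|_\infty\le C/t$. Interpolation with the mass proves the first two
lines of \eqref{eq:decay-plane}.

\emph{The velocity gradient.}
For $p>2$, \eqref{eq:grad-p} and \eqref{eq:G-p} give
$\|\nabla u\|_p\le C_p(\|P\|_p+t^{-1})$. For $p=2$, \eqref{eq:test-u} and
\eqref{eq:u-mass} give
\[
 A_3\le C\|P\|_2+C\sqrt{\log(e+t)}\,A_2\le Ct^{-1+1/(2\gamma)} .
\]
This is the third line of \eqref{eq:decay-plane}.

\emph{Kinetic energy and acceleration.}
Following \cite{FJLL}, we compare the spread of the mass with
$t^{1/(2\gamma)}$. Let $z=t^{-1/(2\gamma)}W$, so that
$\|\rho\|_\infty W^2\le Cz^2$. By \eqref{eq:energy}, \eqref{eq:poincare}, and
the bound for $A_3$,
\[
 tz'+\frac z{2\gamma}=t^{1-1/(2\gamma)}W'\le C\sqrt{\log(2+z)} .
\]
Since $z(1)\le C$, we get $z\le C$ on $[1,L]$. The constant in
\eqref{eq:poincare} is therefore bounded for $p=2$. This gives
$\|\sqrt\rho\,u\|_2\le CA_3$ and $A_2\le CA_4$. The first inequality is the
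kinetic estimate. The second turns \eqref{eq:hoff-decay} into
$(A_2^2)'+cA_2^2\le Ct^{-4+1/\gamma}$, whence $A_2^2\le Ct^{-4+1/\gamma}$.
The proofs of both theorems are complete.
\end{proof}

\begin{remark}[Sharpness of the exponents]
The lower bounds stated separately in \cite{FJLL} follow as they do there.
Work on $\R^2$ in the zero-momentum frame. Since $W\le Ct^{1/(2\gamma)}$,
half of the mass lies in a disc of radius $Ct^{1/(2\gamma)}$. H\"older's
inequality then reverses the first two lines of \eqref{eq:decay-plane}, with
positive constants. The elliptic bounds \eqref{eq:G-p} and \eqref{eq:P-two}
hold on $\R^2$ with $\bar G=L^{-1}=0$. They give
$\|P\|_p\le C_p(\|\nabla u\|_p+A_2)$ for $2\le p<\infty$, which reverses the
third line for large $t$. Finally, the density bound forces
$W\ge ct^{1/(2\gamma)}$, while
$|W'|\le C\|\sqrt\rho\,u\|_2\le C\int_t^\infty A_2$. So neither term in the
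fourth line is $o(t^{-1+1/(2\gamma)})$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKM}
J.~T.~Beale, T.~Kato, and A.~Majda,
Remarks on the breakdown of smooth solutions for the 3-D Euler equations,
\emph{Comm. Math. Phys.} \textbf{94} (1984), 61--66.

\bibitem{BG}
H.~Brezis and T.~Gallouet,
Nonlinear Schr\"odinger evolution equations,
\emph{Nonlinear Anal.} \textbf{4} (1980), 677--681.

\bibitem{Des}
B.~Desjardins,
Regularity of weak solutions of the compressible isentropic Navier--Stokes
equations,
\emph{Comm. Partial Differential Equations} \textbf{22} (1997), 977--1008.

\bibitem{FHL}
J.~Fan, X.~Huang, and M.~Lei,
Global strong solvability of the two-dimensional compressible Navier--Stokes
equations for large initial data, arXiv:2611.29893, 2026.

\bibitem{FJLL}
X.~Fan, S.~Jiang, J.~Li, and B.~L\"u,
Global strong solutions and large-time behavior for the two-dimensional
compressible flow with general bulk viscosity, arXiv:2611.20577, 2026.

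\bibitem{FJLLslip}
X.~Fan, S.~Jiang, J.~Li, and B.~L\"u,
Global dynamics of large smooth solutions to the two-dimensional compressible
Navier--Stokes system with Navier-slip boundary conditions,
arXiv:2611.20264, 2026.

\bibitem{FLW}
X.~Fan, J.~Li, and X.~Wang,
Large-time behavior of the 2D compressible Navier--Stokes system in bounded
domains with large data and vacuum, arXiv:2310.15520, 2023.

\bibitem{Ger}
P.~Germain,
Weak-strong uniqueness for the isentropic compressible Navier--Stokes system,
\emph{J. Math. Fluid Mech.} \textbf{13} (2011), 137--146.

\bibitem{Hoff}
D.~Hoff,
Global solutions of the Navier--Stokes equations for multidimensional
compressible flow with discontinuous initial data,
\emph{J. Differential Equations} \textbf{120} (1995), 215--254.

\bibitem{HL16}
X.~Huang and J.~Li,
Existence and blowup behavior of global strong solutions to the
two-dimensional barotropic compressible Navier--Stokes system with vacuum and
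large initial data,
\emph{J. Math. Pures Appl.} \textbf{106} (2016), 123--154.

\bibitem{HL22}
X.~Huang and J.~Li,
Global well-posedness of classical solutions to the Cauchy problem of
two-dimensional barotropic compressible Navier--Stokes system with vacuum and
large initial data,
\emph{SIAM J. Math. Anal.} \textbf{54} (2022), 3192--3214.

\bibitem{JWX}
Q.~Jiu, Y.~Wang, and Z.~Xin,
Global well-posedness of 2D compressible Navier--Stokes equations with large
data and vacuum,
\emph{J. Math. Fluid Mech.} \textbf{16} (2014), 483--521.

\bibitem{Kaw}
S.~Kawashima,
\emph{Systems of a hyperbolic-parabolic composite type, with applications to
the equations of magnetohydrodynamics}, doctoral thesis, Kyoto University,
1983.

\bibitem{LL}
J.~Li and Z.~Liang,
On local classical solutions to the Cauchy problem of the two-dimensional
barotropic compressible Navier--Stokes equations with vacuum,
\emph{J. Math. Pures Appl.} \textbf{102} (2014), 640--671.

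\bibitem{LX}
J.~Li and Z.~Xin,
Global well-posedness and large time asymptotic behavior of classical
solutions to the compressible Navier--Stokes equations with vacuum,
\emph{Ann. PDE} \textbf{5} (2019), Article~7.

\bibitem{LLY}
Q.~Li, Z.~Liang, and Z.~Ye,
Global large-data strong solutions to the 2D barotropic compressible
Navier--Stokes equations with linear bulk viscosity, arXiv:2611.29247, 2026.

\bibitem{Per}
M.~Perepelitsa,
On the global existence of weak solutions for the Navier--Stokes equations of
compressible fluid flows,
\emph{SIAM J. Math. Anal.} \textbf{38} (2006), 1126--1153.

\bibitem{Stein}
E.~M.~Stein,
Note on singular integrals,
\emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 250--254.

\bibitem{Tru}
N.~S.~Trudinger,
On imbeddings into Orlicz spaces and some applications,
\emph{J. Math. Mech.} \textbf{17} (1967), 473--483.

\bibitem{VK}
V.~A.~Vaigant and A.~V.~Kazhikhov,
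On existence of global solutions to the two-dimensional Navier--Stokes
equations for a compressible viscous fluid,
\emph{Siberian Math. J.} \textbf{36} (1995), 1108--1141.

\bibitem{VH}
A.~I.~Vol'pert and S.~I.~Hudjaev,
On the Cauchy problem for composite systems of nonlinear differential
equations,
\emph{Math. USSR-Sb.} \textbf{16} (1972), 517--544.

\end{thebibliography}
\end{document}
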